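\documentclass[a4paper,10pt]{amsart}
\usepackage{times,amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dz}{\,\mathrm dz}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathcal E}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\subjclass[2020]{35K65, 35K67, 35B45, 35B65, 35K92}

\begin{document}

\title[A short proof of parabolic Schauder estimates]{A short proof of the Schauder estimates for parabolic $p$-Laplace systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"ogelein, Duzaar, Gianazza, Liao and Scheven proved Schauder estimates for bounded weak solutions of
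\[
\partial_tu-\Div\Big(a(x,t)\big(\mu^2+|Du|^2\big)^{\frac{p-2}2}Du\Big)=0
\]
for all $p>1$, with $a$ H\"older continuous in $x$ and measurable in $t$. We give a short proof of their theorem, with the same estimates. No earlier regularity result for the $p$-Laplace system is used, and the deepest ingredient is Moser's weak Harnack inequality for linear scalar equations. The non-linearity is made linear for large gradients before the coefficient is frozen. As a result, the critical exponent $\frac{2N}{N+2}$ plays no role.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix $p>1$, $\mu\in[0,1]$ and a cylinder $E_T=E\times(0,T]$ over a bounded open set $E\subset\R^N$. This note is about maps $u\colon E_T\to\R^k$ that solve
\begin{equation}\label{system}
\partial_tu-\Div\Big(a(x,t)\big(\mu^2+|Du|^2\big)^{\frac{p-2}2}Du\Big)=0
\quad\text{in }E_T.
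\end{equation}
The coefficient is measurable, and there are $0<C_o\le C_1$ and $\alpha\in(0,1)$ such that
\begin{equation}\label{coeff}
C_o\le a(x,t)\le C_1,\qquad |a(x,t)-a(y,t)|\le C_1|x-y|^\alpha
\end{equation}
for almost all $x,y,t$. Our purpose is to give a simpler proof of the following result of B\"ogelein, Duzaar, Gianazza, Liao \& Scheven \cite[Theorem~1.1]{BDGLS}.

\begin{theorem}\label{thm:main}
There are $C>0$ and $\alpha_o\in(0,1)$, determined by $N,k,p,C_o,C_1,\alpha$, with the following property. Every bounded weak solution of \eqref{system}--\eqref{coeff} satisfies $Du\in C^{\alpha_o,\alpha_o/2}_{\rm loc}(E_T,\R^{kN})$. If $\mathsf K\subset E_T$ is compact and
\[
\varrho:=\tfrac14\min\big\{1,\dist_{\rm par}(\mathsf K,\partial_{\rm par}E_T)\big\},\qquad
\lambda:=\frac{\osc_{E_T}u}{\varrho}+\Big(\frac{\osc_{E_T}u}{\varrho}\Big)^{\frac2p}+\mu,
\]
then
\begin{equation}\label{main-sup}
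\sup_{\mathsf K}|Du|\le C\lambda,
\end{equation}
and all $(x_1,t_1),(x_2,t_2)\in\mathsf K$ satisfy
\begin{equation}\label{main-hol}
|Du(x_1,t_1)-Du(x_2,t_2)|\le C\lambda
\Bigg[\frac{|x_1-x_2|+\sqrt{\lambda^{p-2}|t_1-t_2|}}{\min\{1,\lambda^{\frac{p-2}2}\}\,\varrho}\Bigg]^{\alpha_o}.
\end{equation}
\end{theorem}

If $\lambda=0$, then $u$ is constant and the right-hand side of \eqref{main-hol} is read as zero.

For constant $a$ and $p>\frac{2N}{N+2}$, the H\"older continuity of $Du$ is due to DiBenedetto \& Friedman \cite{DF1,DF2}. Smaller exponents were studied by Choe \cite{Choe}; see also \cite[Chapters VIII and IX]{DB}. Misawa \cite{Misawa} and Kuusi \& Mingione \cite{KM} allowed H\"older continuous coefficients when $p>\frac{2N}{N+2}$. For the remaining exponents weak solutions may be unbounded, and these exponents account for much of the work in \cite{BDGLS}.

The closest later work that we know is by Antonini \cite{Antonini}. He treats equations with Orlicz growth and shortens the perturbation argument of \cite{BDGLS}. His theorem concerns scalar equations, so it does not contain Theorem~\ref{thm:main}.

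\subsection{Method of proof}
The proof in \cite{BDGLS} begins with gradient bounds for differentiable coefficients. These require $L^m$-estimates for the gradient of bounded solutions, followed by a Moser and a De Giorgi iteration, each carried out separately for $p<2$ and $p>2$. The H\"older theory for frozen coefficients is imported from \cite{BDLS}. A gluing lemma and an interpolated Campanato estimate then transfer it to $u$. In both \cite{BDGLS} and \cite{Antonini}, the gradient of the comparison map is bounded through its oscillation.

We avoid this route by working in a class of radial non-linearities that is closed under scaling and under truncation. There are four steps.

(1) If $|Du|\le M$, then $u$ still solves the system after the non-linearity has been made linear on $\{|\xi|\ge3M\}$. We make this change \emph{before} freezing the coefficient. The comparison map then solves a heat equation wherever its gradient is large. Its gradient is therefore bounded in terms of its $L^2$-norm, for every $p>1$ (Section~\ref{sec:bound}).

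(2) Let $w$ solve a frozen system, with $|Dw|\le1$. Either $|Dw|$ drops in a smaller cylinder, by the weak Harnack inequality, or $|Dw|$ is close to $1$ in the mean. In the second case $w$ is nearly caloric, which makes its excess small at once. The same linear comparison lemma starts the excess decay and iterates it. This gives the whole frozen theory (Section~\ref{sec:frozen}).

(3) By comparison, a bounded gradient is H\"older continuous. Applying this near a point where a weighted gradient is almost maximal, we bound $Du$ in terms of $u$ (Sections~\ref{sec:freeze} and~\ref{sec:pick}).

(4) A general solution is approximated by solutions of truncated systems. Convergence follows from a pointwise sign argument. The precise form of \eqref{main-sup} and \eqref{main-hol} comes from one change of variables (Section~\ref{sec:proof}).

Most of the individual devices are known. The plan of proving a priori estimates in a fixed geometry and then approximating is taken from \cite{BDGLS}, as is the coupling of two radii in Section~\ref{sec:freeze}. The subsolution property of $|Dw|^2$, the alternative, and the linearization at a non-zero matrix go back to Uhlenbeck \cite{Uhlenbeck} and to \cite{DF1,DF2}. The weak Harnack inequality is used for the elliptic version in \cite{GM}. Scale invariant classes of radial non-linearities appear in \cite{Lieberman,OSS}. Modifying a non-linearity beyond a known gradient bound is an old device, and the principle that Lipschitz bounds depend only on large gradients is that of Chipot \& Evans \cite{CE}. Deducing the gradient bound from a H\"older estimate is done in \cite{BDGLS}, and the version by integration by parts is in \cite{Antonini}. The choice of an almost maximal point is standard in blow-up arguments, cf.~\cite{PQS}. Our contribution is the way these devices are combined, above all the use of truncation in (1) and (4) and of the heat equation in (2).

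\section{Preliminaries and notation}

\subsection{Notation}
We write $z=(x,t)$, $\mathrm dz=\mathrm dx\,\mathrm dt$ and $Q_r(z_o)=B_r(x_o)\times(t_o-r^2,t_o]$, and omit $z_o$ if it is the origin. The parabolic distance is $\mathrm d(z_1,z_2)=|x_1-x_2|+\sqrt{|t_1-t_2|}$. It defines $\dist_{\rm par}$ and the H\"older seminorm $[\,\cdot\,]_{\gamma;Q}$ of exponent $\gamma$ on a set $Q$. Further, $\partial_{\rm par}E_T=(\overline E\times\{0\})\cup(\partial E\times(0,T])$. A matrix $\xi\in\R^{kN}$ has columns $\xi_1,\dots,\xi_N\in\R^k$, and $\cdot$ is the Euclidean product. Suprema, infima and oscillations are essential ones. We set
\[
(U)_{z,r}:=\fint_{Q_r(z)}U\dz,\qquad
\Ex(U;z,r):=\fint_{Q_r(z)}|U-(U)_{z,r}|^2\dz .
\]
A weak solution of \eqref{system} is a distributional solution in $C([0,T];L^2(E))\cap L^p(0,T;W^{1,p}(E))$. For the linear and truncated systems below, $p$ is replaced by $2$ in this class. Unless we say otherwise, $C$ and $c$ are positive constants that depend only on $N,k,p,C_o,C_1,\alpha$.

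\subsection{A class of non-linearities}

\begin{definition}\upshape
A \emph{profile} is a function
\[
g(s)=\exp\Big((p-2)\int_0^{\log s}\kappa(\tau)\,\mathrm d\tau\Big),\qquad s>0,
\]
where $\kappa\colon\R\to[0,1]$ is $1$-Lipschitz. It is \emph{truncated} if $\kappa$ has compact support. We put $A(\xi):=g(|\xi|)\xi$ and $A(0):=0$.
\end{definition}

Thus $g(1)=1$, and a truncated profile is constant near $0$ and near $\infty$. The choice $\kappa(\tau)=e^{2\tau}/(\mu^2+e^{2\tau})$ gives the profile
\begin{equation}\label{model}
g(s)=\Big(\frac{\mu^2+s^2}{\mu^2+1}\Big)^{\frac{p-2}2}.
\end{equation}

\begin{lemma}\label{lem:A}
Let $g$ be a profile, $p_-:=\min\{1,p-1\}$ and $p_+:=\max\{1,p-1\}$. The following hold, with constants that depend only on $p$.
\begin{itemize}
\item[(a)] For $s,t>0$, the quotient $g(t)/g(s)$ lies between $1$ and $(t/s)^{p-2}$. The function $sg(s)$ is increasing and tends to $0$ as $s\downarrow0$.
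\item[(b)] For $\xi\ne0$, the derivative $A'(\xi)$ is symmetric, with eigenvalues between $p_-g(|\xi|)$ and $p_+g(|\xi|)$.
\item[(c)] $(A(\xi)-A(\eta))\cdot(\xi-\eta)\ge c\,g(\max\{|\xi|,|\eta|\})\,|\xi-\eta|^2$ for $\xi\ne\eta$.
\item[(d)] If $\frac12\le|\xi|\le1$ and $|\eta|\le1$, then $|A(\eta)-A(\xi)-A'(\xi)(\eta-\xi)|\le C|\eta-\xi|^2$. In particular, $|A(\eta)-A(\xi)|\le C|\eta-\xi|$.
\item[(e)] If $|\eta|\le1$, then $|A(\eta)-\eta|\le C(1-|\eta|^2)$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from $sg'(s)=(p-2)\kappa(\log s)g(s)$ and
\[
A'(\xi)=g(|\xi|)\Big(I+(p-2)\kappa(\log|\xi|)\frac{\xi\otimes\xi}{|\xi|^2}\Big).
\]
For (c), let $|\xi|\ge|\eta|$ and integrate (b) along the segment from $\xi$ to $\eta$. On its first quarter the norm stays in $[\frac12|\xi|,|\xi|]$, so $g\ge cg(|\xi|)$ there. The formula for $A'$ also shows that $A'$ is $C$-Lipschitz on $\{\frac14\le|\xi|\le1\}$. This gives (d) for $|\eta-\xi|\le\frac14$, and (e) for $|\eta|\ge\frac12$ because $g(1)=1$. In the remaining cases it suffices that $|A|\le1$ on the unit ball.
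\end{proof}

We consider systems
\begin{equation}\label{gsystem}
\partial_tf-\Div\big(a(x,t)A(Df)\big)=0,
\end{equation}
and we use two operations on them.

\emph{Scaling.} Let $r,m>0$ and $Q_r^m(z_o):=B_r(x_o)\times(t_o-r^2/g(m),t_o]$. If $f$ solves \eqref{gsystem} in $Q^m_r(z_o)$, then
\[
\tilde f(x,t):=\frac1{mr}\,f\Big(x_o+rx,\ t_o+\frac{r^2t}{g(m)}\Big)
\]
solves a system of the same form in $Q_1$. We call this \emph{rescaling with $(r,m)$}. It divides the gradient by $m$. The new profile is $g(ms)/g(m)$; its $\kappa$ is a translate of the old one. The new coefficient is $a$ written in the new variables, so \eqref{coeff} is preserved if $r\le1$ or if $a$ is independent of $x$. By Lemma~\ref{lem:A}(a),
\begin{equation}\label{incl}
Q_{M^{-p}r}(z_o)\subset Q^m_r(z_o)\subset Q_{M^pr}(z_o)\qquad\text{if }M^{-1}\le m\le M.
\end{equation}

\emph{Truncation.} Let $0\le\ell\le1\le L$ and $J:=\{\tau:\ell\le e^\tau\le L\}$. Replacing $\kappa$ by $\min\{\kappa,(1-\dist(\cdot,J))_+\}$ gives a new profile, the \emph{truncation of $g$ to $[\ell,L]$}. It agrees with $g$ between $\ell$ and $L$ and is constant on $[3L,\infty)$. It is truncated if $\ell>0$ or if $g$ is truncated.

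For a truncated profile, $A$ is $C^1$, globally Lipschitz and strongly monotone. The constants in these properties depend on $g$, and we use them only qualitatively.

\subsection{Existence of weak solutions}\label{sec:exist}
Let a vector field $\mathbf a(z,\xi)$ be measurable in $z$, vanish at $\xi=0$, and be Lipschitz and strongly monotone in $\xi$, uniformly in $z$. On a cylinder $Q$, let $f\in C(L^2)\cap L^2(W^{1,2})$ with $\partial_tf\in L^2(W^{-1,2})$. Then $\partial_tw=\Div\mathbf a(z,Dw)$ has a unique weak solution with $w=f$ on $\partial_{\rm par}Q$, and $w-f$ is an admissible test function; see \cite[Chapter III, Proposition 4.1]{Showalter}.

\subsection{Auxiliary lemmas}
We use the parabolic Sobolev inequality \cite[Chapter I, Proposition 3.1]{DB}: if $h$ vanishes on the lateral boundary of $Q_1$, then
\begin{equation}\label{sobolev}
\int_{Q_1}|h|^{2+\frac4N}\dz\le C(N)\Big(\sup_t\int_{B_1}h^2\dx+\int_{Q_1}|\nabla h|^2\dz\Big)^{1+\frac2N}.
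\end{equation}
We also need three classical facts. The first is the weak Harnack inequality; see \cite{Moser} and \cite[Theorem 1.2]{Trudinger}.

\begin{lemma}\label{lem:harnack}
Let $\mathbb B(z)$ be measurable symmetric $N\times N$ matrices with eigenvalues in $[\Lambda^{-1},\Lambda]$. Let $\varphi\ge0$ be a bounded local weak supersolution of $\partial_t\varphi-\Div(\mathbb B\nabla\varphi)=0$ in $Q_1$. Then, for $0<\theta\le\frac14$,
\[
\int_{B_{1/2}\times(-\frac14,-2\theta^2)}\varphi\dz\le C(N,\Lambda,\theta)\inf_{Q_\theta}\varphi .
\]
\end{lemma}

The second is Campanato's criterion in the parabolic metric \cite{DaPrato}.

\begin{lemma}\label{lem:camp}
Let $0<s\le\frac12$, $0<\gamma<1$ and $|U|\le M$ in $Q_1$. If $\Ex(U;z,r)\le Kr^{2\gamma}$ for all $z\in Q_s$ and $0<r\le s$, then $U$ has a representative with $[U]_{\gamma;Q_s}\le C(N,\gamma,s,K,M)$.
\end{lemma}

The third is Campanato's comparison estimate. We include the proof because our coefficients are only measurable in time.

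\begin{lemma}\label{lem:linear}
Let $\mathbb A(t)$ be measurable symmetric linear maps of $\R^{kN}$ with eigenvalues in $[\Lambda^{-1},\Lambda]$. If $\partial_tf-\Div(\mathbb A(t)Df)=\Div F$ in $Q_R(z)$ with $F\in L^2$, then for $0<r\le R$
\[
\Ex(Df;z,r)\le C\Big(\frac rR\Big)^2\Ex(Df;z,R)+C\Big(\frac Rr\Big)^{N+2}\fint_{Q_R(z)}|F|^2\dz,
\]
where $C=C(N,k,\Lambda)$.
\end{lemma}

\begin{proof}
We may take $Q_R(z)=Q_1$. Let $h$ solve the system with $F=0$ and with $h=f$ on $\partial_{\rm par}Q_1$. Testing with $f-h$ gives $\|Df-Dh\|_{L^2}\le\Lambda\|F\|_{L^2}$. The columns of $Dh-(Dh)_{0,1}$ and all their $x$-derivatives solve the homogeneous system. Caccioppoli's inequality and Sobolev's embedding on time slices therefore bound $|D^2h|$ and $|D^3h|$ in $Q_{1/2}$ by $C\Ex(Dh;0,1)^{1/2}$. Since $|\partial_tDh|\le C|D^3h|$, we get $\Ex(Dh;0,r)\le Cr^2\Ex(Dh;0,1)$. The triangle inequality finishes the proof.
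\end{proof}

\section{Gradient bound for truncated systems with Lipschitz coefficients}\label{sec:bound}

In this section $g$ is truncated, $C_o\le a\le C_1$, and $a$ is Lipschitz in $x$, uniformly in $t$. Let $f$ solve \eqref{gsystem} in $Q_1$, and put $U:=Df$.

\subsection{The differentiated system}
The field $A$ is Lipschitz and strongly monotone. So Caccioppoli's inequality for difference quotients in $x$ shows that $DU\in L^2(Q_r)$ for every $r<1$. The columns $U_i=D_if$ then solve $\partial_tU_i=\Div D_i[aA(U)]$, and $D_iU_j=D_jU_i$. Let $\Phi\colon\R^{kN}\to\R$ have a Lipschitz gradient $P$, and let $\psi$ be smooth and vanish near $\partial_{\rm par}Q_1$. Testing the $i$-th system with $P_i(U)\psi$ and summing gives, for $-1<\tau\le0$,
\begin{equation}\label{test}
\int_{B_1\times\{\tau\}}\!\Phi(U)\psi\dx
+\sum_{i=1}^N\int_{\{t<\tau\}}\!D_i[aA(U)]\cdot D[P_i(U)\psi]\dz
=\int_{\{t<\tau\}}\!\Phi(U)\partial_t\psi\dz .
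\end{equation}

\subsection{The gradient bound}

\begin{proposition}\label{prop:sup}
If $g$ is constant on $[L,\infty)$, then
\[
\sup_{Q_{1/2}}|Df|\le C\big(L+\|Df\|_{L^2(Q_1)}\big).
\]
Here $C$ depends only on $N$, $k$, on positive upper and lower bounds for $\bar a:=g(L)a$, and on $\|\nabla\bar a\|_{L^\infty}$.
\end{proposition}

\begin{proof}
Let $\ell\ge L$ and $\Phi(\xi)=\frac12(|\xi|-\ell)_+^2$. Put $W:=P(U)$, so that $|W|=(|U|-\ell)_+$ and $\Phi(U)=\frac12|W|^2$. Since the Hessian of $\Phi$ lies between $0$ and $I$, we have
\[
D_jU\cdot D_jW\ge|D_jW|^2,\qquad D_jU\cdot W=D_j\Phi(U)=W\cdot D_jW .
\]
Both $W$ and $DW$ vanish a.e.\ outside $\{|U|>\ell\}$. On this set $|U|=\ell+|W|$ and
\[
D_i[aA(U)]=\bar a\,DU_i+(D_i\bar a)\,U .
\]
Hence \eqref{test} with $\psi=\zeta^2$, where $0\le\zeta\le1$, and Young's inequality give
\begin{equation}\label{cacc}
\sup_t\int_{B_1}|W\zeta|^2\dx+\int_{Q_1}|D(W\zeta)|^2\dz
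\le C\int_{\{|U|>\ell\}}\Big[|W|^2\big(\zeta^2+|\nabla\zeta|^2+|\partial_t\zeta|\big)+\ell^2\zeta^2\Big]\dz .
\end{equation}

De Giorgi's iteration now applies. For $K\ge L$ put
\[
r_n:=\tfrac12+2^{-n-1},\qquad \ell_n:=(2-2^{-n})K,\qquad
Y_n:=K^{-2}\int_{Q_{r_n}}(|U|-\ell_n)_+^2\dz .
\]
Then $|Q_{r_n}\cap\{|U|>\ell_{n+1}\}|\le4^{n+1}Y_n$. Take $\ell=\ell_{n+1}$ and a standard cut-off function $\zeta$ between $Q_{r_{n+1}}$ and $Q_{r_n}$. The right-hand side of \eqref{cacc} is at most $C4^nK^2Y_n$. By H\"older's inequality and \eqref{sobolev},
\[
Y_{n+1}\le C4^nY_n\big(4^{n+1}Y_n\big)^{\frac2{N+2}}\le C16^n\,Y_n^{1+\frac2{N+2}} .
\]
So $Y_n\to0$ if $Y_0$ is below a small constant. This holds for $K=L+C\|U\|_{L^2(Q_1)}$ with $C$ large, and then $|U|\le2K$ in $Q_{1/2}$.
\end{proof}

\section{Systems with coefficients independent of $x$}\label{sec:frozen}

In this section $g$ is any truncated profile, $b$ is measurable with $C_o\le b\le C_1$, and $w$ solves
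\begin{equation}\label{frozen}
\partial_tw-\Div\big(b(t)A(Dw)\big)=0 .
\end{equation}
We write $U:=Dw$. The constants do not depend on $g$ or $\alpha$. The aim is the following form of the DiBenedetto--Friedman estimate.

\begin{proposition}\label{prop:frozen}
There is $\beta\in(0,\frac12]$, depending only on $N,k,p,C_o,C_1$, such that the following holds. If $w$ solves \eqref{frozen} in $Q_R(z)$ and $|Dw|\le M$ there, with $M\ge1$, then
\[
\osc_{Q_r(z)}Dw\le C(M)\Big(\frac rR\Big)^\beta\qquad\text{for }0<r\le R .
\]
\end{proposition}

\subsection{Excess decay near a non-zero matrix}

\begin{lemma}\label{lem:L4}
Let $|U|\le1$ in $Q_R(z)$ and $\frac12\le|\xi|\le1$. Then
\[
\fint_{Q_{R/2}(z)}|U-\xi|^4\dz\le C\Big(\fint_{Q_R(z)}|U-\xi|^2\dz\Big)^{1+\frac1N}.
\]
\end{lemma}

\begin{proof}
After rescaling with $(R,1)$ we may take $Q_R(z)=Q_1$. Put $Z:=U-\xi$ and $X:=\int_{Q_1}|Z|^2\dz$, and write $g$ for $g(|U|)$. Let $\zeta$ be a cut-off function between $Q_{1/2}$ and $Q_1$. We use \eqref{test} with $\Phi(\eta)=\frac12|\eta-\xi|^2$ and $\psi=\zeta^2$. By Lemma~\ref{lem:A}(b),
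\[
\tfrac12\int_{B_1\times\{\tau\}}|Z|^2\zeta^2\dx+p_-C_o\int_{\{t<\tau\}}g|DU|^2\zeta^2\dz\le CX+|\mathbf I|,
\]
where
\[
\mathbf I:=\sum_i\int_{\{t<\tau\}}b\,D_i[A(U)]\cdot(Z_i\otimes\nabla\zeta^2)\dz .
\]
We claim that
\[
|\mathbf I|\le C\int_{\{t<\tau\}}g^{\frac12}|DU|\,\zeta\,|Z|\dz+CX .
\]
If $p\ge2$, then $g\le1$, and the claim follows from $|D_i[A(U)]|\le p_+g|DU|$. If $p<2$, then $g\ge1$. In this case we write $D_i[A(U)]=D_i[A(U)-A(\xi)]$, integrate by parts in $x_i$, and use $|A(U)-A(\xi)|\le C|Z|$. By Young's inequality, the claim gives
\[
\sup_t\int_{B_1}|Z|^2\zeta^2\dx+\int_{Q_1}g|DU|^2\zeta^2\dz\le CX .
\]

Let $V:=\min\{|Z|,\frac14\}$. Its gradient vanishes a.e.\ outside $\{|Z|<\frac14\}$. On this set $\frac14<|U|\le1$, so $g\ge c$. Thus $|\nabla V|^2\le Cg|DU|^2$, and \eqref{sobolev} applied to $V\zeta$ yields $\int_{Q_{1/2}}V^{2+4/N}\dz\le CX^{1+2/N}$. Since $|Z|\le2$, we have $|Z|\le8V$ and hence $|Z|^4\le CV^{2+2/N}$. The Cauchy--Schwarz inequality gives
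\[
\int_{Q_{1/2}}|Z|^4\dz\le C\Big(\int_{Q_{1/2}}V^2\dz\Big)^{\frac12}\Big(\int_{Q_{1/2}}V^{2+\frac4N}\dz\Big)^{\frac12}\le CX^{1+\frac1N}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:eps}
There is $\eps_o>0$ such that, if $|U|\le1$ in $Q_R(z)$ and $|(U)_{z,R}|^2\ge1-\eps_o$, then $\Ex(U;z,r)\le Cr/R$ for $0<r\le R$.
\end{lemma}

\begin{proof}
For $\vartheta\in(0,\frac14]$ put $R_j:=\vartheta^jR$, $\xi_j:=(U)_{z,R_j}$ and $\Ex_j:=\Ex(U;z,R_j)$. Suppose that $|\xi_j|\ge\frac12$. Since $b$ is independent of $x$,
\[
\partial_tw-\Div\big(bA'(\xi_j)Dw\big)=\Div F,\qquad
F:=b\big[A(U)-A(\xi_j)-A'(\xi_j)(U-\xi_j)\big].
\]
By Lemma~\ref{lem:A}(d), $|F|\le C|U-\xi_j|^2$. Lemma~\ref{lem:linear} on $Q_{R_j/2}(z)$ and Lemma~\ref{lem:L4} give
\[
\Ex_{j+1}\le C_*\big(\vartheta^2+\vartheta^{-N-2}\Ex_j^{1/N}\big)\Ex_j .
\]
Fix $\vartheta$ with $C_*\vartheta\le\frac12$. Then fix $\eps_o\le\frac14$ with
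\[
C_*\vartheta^{-N-2}\eps_o^{1/N}\le\tfrac12\vartheta,\qquad \big(\vartheta^{-N-2}\eps_o\big)^{\frac12}\le\tfrac18 .
\]

We show by induction that $\Ex_j\le\vartheta^j\eps_o$ and $|\xi_j|\ge\frac12$. For $j=0$ we have $\Ex_0\le1-|\xi_0|^2\le\eps_o$ and $|\xi_0|\ge\frac34$. If both statements hold up to $j$, then $\Ex_{j+1}\le\vartheta\Ex_j$ and
\[
|\xi_{j+1}-\xi_0|\le\sum_{i\le j}\big(\vartheta^{-N-2}\Ex_i\big)^{\frac12}\le\tfrac18\sum_{i\ge0}2^{-i}=\tfrac14 .
\]
This completes the induction. For $R_{j+1}<r\le R_j$ we conclude that $\Ex(U;z,r)\le\vartheta^{-N-2}\Ex_j\le Cr/R$.
\end{proof}

\subsection{The alternative}

\begin{lemma}\label{lem:alt}
There are constants $\theta\in(0,\frac14]$, $m\in[\frac12,1)$ and $C_\sharp\ge2$ such that, if $|U|\le1$ in $Q_1$, then
\[
\text{either}\quad\osc_{Q_r}U\le C_\sharp r^{\frac12}\ \text{ for all }r\le1,
\qquad\text{or}\quad|U|\le m\ \text{ in }Q_\theta .
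\]
\end{lemma}

\begin{proof}
Put $v:=|U|^2$. The number $\nu\in(0,1)$ will be fixed in the first case.

\emph{Case 1: $\fint_{Q_{1/2}}(1-v)\dz\le\nu$.} We read \eqref{frozen} as a heat equation,
\[
\partial_tw-\Div(bDw)=\Div F,\qquad F:=b\,(A(U)-U).
\]
By Lemma~\ref{lem:A}(e), $|F|^2\le C(1-v)$. Let $z\in Q_{1/4}$, so that $Q_{1/4}(z)\subset Q_{1/2}$. For $R\le\frac14$, Lemma~\ref{lem:linear} on $Q_{1/4}(z)$ gives
\[
1-|(U)_{z,R}|^2=\Ex(U;z,R)+\fint_{Q_R(z)}(1-v)\dz\le CR^2+CR^{-N-2}\nu .
\]
Fix $R$ and then $\nu$ so that the right-hand side is at most $\eps_o$. Lemma~\ref{lem:eps} and the bound $|U|\le1$ show that $\Ex(U;z,r)\le Cr$ for all $z\in Q_{1/4}$ and $r\le\frac14$. By Lemma~\ref{lem:camp}, the first conclusion holds.

\emph{Case 2: $\fint_{Q_{1/2}}(1-v)\dz>\nu$.} Take $\Phi(\xi)=|\xi|^2$ and $\psi\ge0$ in \eqref{test}. The term in which the derivative falls on $P_i(U)=2U_i$ is $2b\sum_iA'(U)D_iU\cdot D_iU\,\psi\ge0$. The other term is $\mathbb B\nabla v\cdot\nabla\psi$, because
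\[
2b\sum_iD_i\big[g(|U|)U_j\big]\cdot U_i=\sum_i\mathbb B_{ij}D_iv,\qquad
\mathbb B_{ij}:=b\,g(|U|)\Big(\delta_{ij}+(p-2)\kappa(\log|U|)\frac{U_i\cdot U_j}{|U|^2}\Big).
\]
(The last term is absent near $U=0$.) So $v$ is a subsolution of $\partial_tv-\Div(\mathbb B\nabla v)=0$, and $\varphi:=\min\{1-v,\frac34\}$ is a non-negative supersolution.

The matrix $(U_i\cdot U_j/|U|^2)$ is positive semidefinite with trace $1$. Hence the eigenvalues of $\mathbb B$ lie between $p_-bg(|U|)$ and $p_+bg(|U|)$. On $\{v>\frac14\}$ they lie in $[c,C]$. On $\{v\le\frac14\}$ we have $\nabla\varphi=0$ a.e., so we may replace $\mathbb B$ by the identity there. Thus Lemma~\ref{lem:harnack} applies to $\varphi$.

Take $\theta:=\frac14\sqrt\nu$. The slab $B_{1/2}\times(-2\theta^2,0]$ occupies the fraction $\frac12\nu$ of $Q_{1/2}$, and $\varphi\ge\frac34(1-v)$. Therefore
\[
\tfrac38\nu|Q_{1/2}|\le\int_{B_{1/2}\times(-\frac14,-2\theta^2)}\varphi\dz\le C\inf_{Q_\theta}\varphi\le C\inf_{Q_\theta}(1-v).
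\]
This is the second conclusion.
\end{proof}

\subsection{Decay of the oscillation}

\begin{proof}[Proof of Proposition~\ref{prop:frozen}]
By rescaling with $(M^{-p}R,M)$ and by \eqref{incl}, it suffices to treat $Q_R(z)=Q_1$ and $M=1$. Let $\theta,m,C_\sharp$ be as in Lemma~\ref{lem:alt}, and put $\sigma:=4^{-p}\theta$, so that $\sigma^{1/2}\le\frac12\le m$. We prove by induction on $j\ge0$ that
\begin{equation}\label{induct}
\osc_{Q_{\sigma^j}}Dw\le C_\sharp m^j
\end{equation}
holds for all admissible $g$, $b$ and $w$ at once. The case $j=0$ is clear. Assume \eqref{induct} for some $j$. If the first conclusion of Lemma~\ref{lem:alt} holds for $w$, it gives \eqref{induct} for $j+1$. Otherwise $|Dw|\le m$ in $Q_\theta$. With $s:=2^{-p}\theta$, \eqref{incl} shows that
\[
Q_s^m\subset Q_\theta,\qquad Q_{\sigma^{j+1}}\subset Q^m_{s\sigma^j}.
\]
So we may rescale with $(s,m)$ and apply the induction hypothesis to the rescaled solution. This again gives \eqref{induct} for $j+1$. The proposition follows, with $\beta$ defined by $\sigma^\beta=m$.
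\end{proof}

\section{Schauder-type estimates}

\subsection{Freezing the coefficient}\label{sec:freeze}

\begin{proposition}\label{prop:holder}
There is $\alpha_o\in(0,1)$, depending only on $N,k,p,C_o,C_1,\alpha$, such that the following holds. Let $g$ be truncated, let $a$ satisfy \eqref{coeff}, and let $u$ solve \eqref{gsystem} in $Q_1$ with $|Du|\le M$, where $M\ge1$. Then $[Du]_{\alpha_o;Q_{1/2}}\le C(M)$.
\end{proposition}

\begin{proof}
Constants in this proof may depend on $M$. Replace $g$ by its truncation to $[0,M]$; the map $u$ remains a solution. Now $g$ is constant on $[3M,\infty)$, and $g(s)\ge c\min\{1,s\}^p$ for all $s>0$. Lemma~\ref{lem:A}(c), used when $|\xi-\eta|\ge\delta$, therefore gives
\begin{equation}\label{mono}
|\xi-\eta|^2\le\delta^2+C\delta^{-p}\big(A(\xi)-A(\eta)\big)\cdot(\xi-\eta)\qquad\text{for }0<\delta\le1 .
\end{equation}

Let $z\in Q_{1/2}$, $R\le\frac12$ and $Q:=Q_R(z)$. Let $b(t)$ be the mean of $a(\cdot,t)$ over $B_R(x)$, so that $|a-b|\le CR^\alpha$ in $Q$. Let $w$ solve \eqref{frozen} in $Q$ with $w=u$ on $\partial_{\rm par}Q$, and put $Y:=\fint_Q|Dw-Du|^2\dz$. Testing the difference of the two systems with $w-u$ yields
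\[
\fint_Qb\big(A(Dw)-A(Du)\big)\cdot(Dw-Du)\dz
\le\fint_Q(a-b)A(Du)\cdot(Dw-Du)\dz\le CR^\alpha Y^{\frac12}.
\]
Put $\gamma:=\alpha/(p+1)$ and take $\delta=R^\gamma$ in \eqref{mono}. We get $Y\le\delta^2+C\delta Y^{1/2}$, and so
\[
Y\le CR^{2\gamma}.
\]
In particular $\fint_Q|Dw|^2\dz\le C$. After rescaling with $(R,1)$, Proposition~\ref{prop:sup} with $L=3M$ gives $|Dw|\le C$ in $Q_{R/2}(z)$. Proposition~\ref{prop:frozen} then applies on this cylinder, and for $r\le\frac12R$
\[
\Ex(Du;z,r)\le2\fint_{Q_r(z)}|Du-Dw|^2\dz+2\Big(\osc_{Q_r(z)}Dw\Big)^2
\le C\Big(\frac Rr\Big)^{N+2}R^{2\gamma}+C\Big(\frac rR\Big)^{2\beta}.
\]
For $\frac12R<r\le R$ the same bound follows from $|Du|\le M$.

Choose $r=R^{1+s}$ with $s:=\gamma/(N+2)$. The right-hand side becomes $CR^\gamma+CR^{2\beta s}$, and $2\beta s\le\gamma$. Hence
\[
\Ex(Du;z,r)\le Cr^{2\alpha_o},\qquad\alpha_o:=\frac{\beta s}{1+s},
\]
for all $r\le2^{-1-s}$. For the remaining $r\le\frac12$ this is trivial. Lemma~\ref{lem:camp} concludes the proof.
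\end{proof}

\subsection{From the H\"older estimate to the gradient bound}\label{sec:pick}

\begin{proposition}\label{prop:apriori}
Let $g$ be truncated, let $a$ satisfy \eqref{coeff}, and let $u$ solve \eqref{gsystem} in $Q_2$. If $|u|\le1$ and $Du\in L^\infty(Q_2)$, then
\[
\sup_{Q_1}|Du|+[Du]_{\alpha_o;Q_{1/2}}\le C ,
\]
with $C$ independent of $g$ and of $\|Du\|_{L^\infty(Q_2)}$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:holder} and scaling, $Du$ is continuous in $Q_2$. Put
\[
d(x,t):=2-\max\big\{|x|,\sqrt{|t|}\big\},\qquad S:=\sup_{Q_2}d^2|Du|<\infty .
\]
Since $d>1$ in $Q_1$, Proposition~\ref{prop:holder} reduces the claim to $S\le C$. We may assume $S\ge1$.

Choose $z_o\in Q_2$ with $d_o^2|Du(z_o)|\ge\frac12S$, where $d_o:=d(z_o)$, and put $m:=4S/d_o^2\ge1$. In $Q_{d_o/2}(z_o)$ we have $d\ge\frac12d_o$. Hence $|Du|\le m$ there, while $|Du(z_o)|\ge\frac18m$. Let $r:=d_o/(2\sqrt m)\le1$. As $p>1$, Lemma~\ref{lem:A}(a) gives $g(m)\ge1/m$, so $Q^m_r(z_o)\subset Q_{d_o/2}(z_o)$. Also $mr=\sqrt S$. Rescaling with $(r,m)$ thus produces a solution $\tilde u$ in $Q_1$ with
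\[
|D\tilde u|\le1,\qquad|D\tilde u(0)|\ge\tfrac18,\qquad|\tilde u|\le S^{-\frac12}.
\]
By Proposition~\ref{prop:holder} with $M=1$, there is a constant $h\in(0,\frac12]$ such that $|D\tilde u-D\tilde u(0)|\le\frac1{16}$ in $Q_h$. Fix a smooth $\eta\ge0$ with integral $1$ and compact support in the interior of $Q_h$. Then
\[
\tfrac1{16}\le\Big|\int\eta\,D\tilde u\dz\Big|=\Big|\int\tilde u\otimes\nabla\eta\dz\Big|\le CS^{-\frac12},
\]
that is, $S\le C$.
\end{proof}

\subsection{Approximation and proof of the theorem}\label{sec:proof}

\begin{proposition}\label{prop:unit}
If $u$ is a weak solution of \eqref{system}--\eqref{coeff} in $Q_4$ and $|u|\le1$, then
\[
\sup_{Q_{1/2}}|Du|+[Du]_{\alpha_o;Q_{1/2}}\le C .
\]
\end{proposition}

\begin{proof}
Absorb the factor $(1+\mu^2)^{(p-2)/2}$ into $a$; this changes $C_o$ and $C_1$ by factors depending only on $p$. Then $u$ solves \eqref{gsystem} with the profile \eqref{model}, which satisfies $cs^{p-1}\le sg(s)\le Cs^{p-1}$ for $s\ge1$. Put $F:=aA(Du)\in L^{p'}(Q_4)$, where $p'=\frac p{p-1}$.

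\emph{Step 1: the approximating problems.} For $0<\eps<1$, let $u_\eps$, $F_\eps$, $a_\eps$ be the convolutions of $u$, $F$, $a$ with a non-negative mollifier supported in $B_\eps\times(0,\eps)$. They involve only earlier times and are smooth on $\overline Q_3$. In $Q_3$ we have $\partial_tu_\eps=\Div F_\eps$ and $|u_\eps|\le1$, and $a_\eps$ satisfies \eqref{coeff}. Define the function
\[
H_\eps:=K\big(1+|Du_\eps|+|F_\eps|^{\frac1{p-1}}\big),
\]
where the constant $K\ge2$ is so large that
\begin{equation}\label{H}
C_o\,H_\eps\,g(H_\eps)\ge3|F_\eps| .
\end{equation}
The functions $H_\eps$ are bounded in $L^p(Q_3)$, uniformly in $\eps$. Let $g_\eps$ be the truncation of $g$ to $[\eps,\sup_{Q_3}H_\eps]$, and $A_\eps(\xi):=g_\eps(|\xi|)\xi$. By Section~\ref{sec:exist} there is a solution of
\[
\partial_tv_\eps=\Div\big(a_\eps A_\eps(Dv_\eps)\big)\ \text{ in }Q_3,\qquad v_\eps=u_\eps\ \text{ on }\partial_{\rm par}Q_3 .
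\]

\emph{Step 2: uniform estimates.} For a unit vector $\mathbf e\in\R^k$, the function $\mathbf e\cdot v_\eps$ solves a scalar linear equation with the bounded positive coefficient $a_\eps g_\eps(|Dv_\eps|)$. Testing it with $(\mathbf e\cdot v_\eps-1)_+$ shows that $\mathbf e\cdot v_\eps\le1$. Hence $|v_\eps|\le1$. Proposition~\ref{prop:sup}, applied on $Q_1(z)$ for $z\in Q_2$, shows that $Dv_\eps\in L^\infty(Q_2)$. So Proposition~\ref{prop:apriori} gives, uniformly in $\eps$,
\begin{equation}\label{uniform}
\sup_{Q_{1/2}}|Dv_\eps|+[Dv_\eps]_{\alpha_o;Q_{1/2}}\le C .
\end{equation}

\emph{Step 3: convergence.} Put $G_\eps:=F_\eps-a_\eps A_\eps(Du_\eps)$. The vectors $A_\eps(Du_\eps)$ and $A(Du_\eps)$ coincide where $|Du_\eps|\ge\eps$. Elsewhere both have norm at most $\eps g(\eps)$, which tends to $0$. Moreover $F_\eps\to F$ and $A(Du_\eps)\to A(Du)$ in $L^{p'}(Q_3)$, and $a_\eps\to a$ boundedly in measure. Therefore $G_\eps\to0$ in $L^{p'}(Q_3)$.

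Testing with $v_\eps-u_\eps$ gives, for $-9<\tau\le0$,
\[
\tfrac12\int_{B_3\times\{\tau\}}|v_\eps-u_\eps|^2\dx
=\int_{Q_3\cap\{t<\tau\}}\big(F_\eps-a_\eps A_\eps(Dv_\eps)\big)\cdot(Dv_\eps-Du_\eps)\dz .
\]
We bound the integrand pointwise. Where $|Dv_\eps|\ge H_\eps$, we have $|Du_\eps|\le\frac12|Dv_\eps|$ and $|A_\eps(Dv_\eps)|\ge H_\eps g(H_\eps)$. There, by \eqref{H}, the integrand is at most
\[
\tfrac32|F_\eps||Dv_\eps|-\tfrac12C_oH_\eps g(H_\eps)|Dv_\eps|\le0 .
\]
Where $|Dv_\eps|<H_\eps$, the monotonicity of $A_\eps$ shows that it is at most
\[
G_\eps\cdot(Dv_\eps-Du_\eps)\le2H_\eps|G_\eps| .
\]
Consequently
\[
\sup_\tau\int_{B_3\times\{\tau\}}|v_\eps-u_\eps|^2\dx\le4\|H_\eps\|_{L^p(Q_3)}\|G_\eps\|_{L^{p'}(Q_3)}\longrightarrow0 .
\]
Thus $v_\eps\to u$ in $L^2(Q_3)$. By \eqref{uniform} and the Arzel\`a--Ascoli theorem, $Dv_\eps\to Du$ uniformly in $Q_{1/2}$, and \eqref{uniform} passes to the limit.
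\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\lambda>0$. Put $r:=\min\{1,\lambda^{\frac{p-2}2}\}\varrho$. Then $r\le\varrho\le1$ and $\lambda^{2-p}r^2\le\varrho^2$, and the definition of $\lambda$ gives
\[
\lambda r=\min\big\{\lambda\varrho,\lambda^{\frac p2}\varrho\big\}\ge\osc_{E_T}u .
\]
Let $z_o\in\mathsf K$, so that $Q_{4\varrho}(z_o)\subset E_T$. With $\bar u$ the mean of $u$ over $E_T$, the map
\[
\tilde u(x,t):=\frac{u(x_o+rx,\ t_o+\lambda^{2-p}r^2t)-\bar u}{\lambda r}
\]
is defined in $Q_4$ and satisfies $|\tilde u|\le1$. It solves \eqref{system} with $\mu/\lambda\in[0,1]$ in place of $\mu$, and its coefficient satisfies \eqref{coeff}. We apply Proposition~\ref{prop:unit} and scale back. On
\[
\mathcal Q(z_o):=B_{r/2}(x_o)\times\big(t_o-\tfrac14\lambda^{2-p}r^2,t_o\big],
\]
the gradient $Du$ then has a continuous representative that satisfies $|Du|\le C\lambda$, and \eqref{main-hol} holds for all pairs of points of $\mathcal Q(z_o)$.

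Since $\mathsf K$ is arbitrary, every point of $E_T$ has a relative neighborhood inside such a cylinder. The local representatives therefore define a continuous one on $E_T$, and it satisfies \eqref{main-sup}. Finally, let $z_1,z_2\in\mathsf K$ with $t_2\le t_1$. If $z_2\in\mathcal Q(z_1)$, then \eqref{main-hol} has just been shown. Otherwise the bracket in \eqref{main-hol} is at least $\frac12$, and \eqref{main-hol} follows from \eqref{main-sup}. In particular $Du\in C^{\alpha_o,\alpha_o/2}_{\rm loc}(E_T,\R^{kN})$.
\end{proof}

\end{document}
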